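\documentclass[12pt,reqno]{amsart}
\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}
\title{Restricted Sumsets of Distinct Sets in Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\neq B$ be non-empty subsets of an arbitrary finite group $G$, and let $p(G)$ be the least order of a non-identity element of $G$. We prove that
$$A\dotplus B=\{ab:\,a\in A,\ b\in B,\ a\neq b\}$$
has at least
$$\min\{p(G),|A|+|B|-2\}$$
elements, unless $A$ and $B$ are progressions with the same ratio and the same two endpoints. This removes the nilpotency hypothesis from a theorem of Du and Pan, and settles a conjecture of Jayasuriya, Reich and Wheeler. When $|A|+|B|$ exceeds an absolute constant, the same result holds in every group, finite or infinite, with $p(G)-4$ in place of $p(G)$. The number $4$ is best possible.
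\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $A,B$ be non-empty subsets of $\Z_p=\Z/p\Z$. By the Cauchy-Davenport theorem, $|A+B|\geq\min\{p,|A|+|B|-1\}$. For the restricted sumset
$$A\dotplus B=\{a+b:\,a\in A,\ b\in B,\ a\neq b\},$$
the corresponding inequality
$$|A\dotplus A|\geq\min\{p,2|A|-3\}$$
was conjectured by Erd\H os and Heilbronn and proved by Dias da Silva and Hamidoune \cite{DH}. For two different sets one can gain an element:
$$|A\dotplus B|\geq\min\{p,|A|+|B|-2\}\qquad\text{if }A\neq B.$$
This is due to Alon, Nathanson and Ruzsa \cite{ANR} when $|A|\neq|B|$, and to K\'arolyi \cite{K3} when $|A|=|B|$.

Now let $G$ be any group. We write $G$ multiplicatively, but keep the notation
$$A\dotplus B=\{ab:\,a\in A,\ b\in B,\ a\neq b\}.$$
The sets $A$ and $B$ are always finite and non-empty. Let $p(G)$ be the least order of a non-identity element of $G$, with $p(G)=\infty$ if $G$ is torsion-free. For finite $G$, it is the least prime factor of $|G|$. A theorem of Olson \cite{O} implies that
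\begin{equation}\label{cd}
|AB|\geq\min\{p(G),|A|+|B|-1\}
\end{equation}
in every group. K\'arolyi \cite{K1} carried the Erd\H os-Heilbronn inequality over to abelian groups, and Balister and Wheeler \cite{BW} obtained
\begin{equation}\label{bw}
|A\dotplus B|\geq\min\{p(G),|A|+|B|-3\}
\end{equation}
for all finite groups. Later, Du and Pan \cite{DP} proved that
\begin{equation}\label{dp}
|A\dotplus B|\geq\min\{p(G),|A|+|B|-2\}
\end{equation}
whenever $A\neq B$ and $G$ is finite and nilpotent.

On the other hand, Jayasuriya, Reich and Wheeler \cite{JRW} found that (\ref{dp}) may fail in a non-nilpotent group. Let $|A|=k$ and $|B|=l$. We call $(A,B)$ a \emph{progression pair} if $k,l\geq2$ and there are $a,d\in G$ with
$$A=\{a,ad,\ldots,ad^{k-1}\},\qquad B=\{a,da,\ldots,d^{l-1}a\},\qquad ad^{k-1}=d^{l-1}a.$$
Such a pair satisfies
\begin{equation}\label{pp}
A\dotplus B=\{ad^ja:\,1\leq j\leq k+l-3\}.
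\end{equation}
For instance, the group $\langle a,d\mid a^3=d^7=1,\ ad=d^2a\rangle$ of order $21$ contains a progression pair with $k=2$ and $l=3$, which violates (\ref{dp}). It was conjectured in \cite{JRW} that in a finite non-nilpotent group, if $k,l\geq3$ and $k+l-3<p(G)$, then $|A\dotplus B|=k+l-3$ only for progression pairs. A result in this direction was announced there for $k,l>10$ and $p(G)>(2k+2l)^{k+l}$.

In this paper, we determine all exceptions to (\ref{dp}) in all finite groups.

\begin{Thm}\label{t1}
Let $G$ be a finite group, and let $A\neq B$ be non-empty subsets of $G$. Then
$$|A\dotplus B|\geq\min\{p(G),|A|+|B|-2\},$$
unless $(A,B)$ is a progression pair with $|A|+|B|-2\leq p(G)$. In the exceptional case, $|A\dotplus B|=|A|+|B|-3$ and $|A|\neq|B|$.
\end{Thm}

In particular, (\ref{dp}) holds in every finite group for distinct sets of equal size. Since $ad^{k-1}=d^{l-1}a$ is a conjugacy relation, we can also say exactly which groups satisfy the conclusion of the Du-Pan theorem.

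\begin{Cor}\label{c1}
A finite group $G$ satisfies {\rm(\ref{dp})} for all $A\neq B$ if and only if there are no $d\in G\setminus\{1\}$ and integers $1\leq s<t$ with $s+t\leq p(G)$ such that $d^s$ is conjugate to $d^t$.
\end{Cor}

As for $A=B$, K\'arolyi \cite{K2} showed that a subset $A$ of an abelian group with $|A|\geq5$ and $|A\dotplus A|=2|A|-3<p(G)$ is an arithmetic progression. Du and Pan \cite{DP} showed that in any finite group, $|A\dotplus A|=2|A|-3<p(G)$ forces the elements of $A$ to commute. Combining these results with Theorem \ref{t1}, we obtain

\begin{Cor}\label{c2}
Let $A,B$ be non-empty subsets of a finite group $G$ with $|A|+|B|-3<p(G)$. If $A=B$, assume that $|A|\neq3,4$. Then $|A\dotplus B|=|A|+|B|-3$ if and only if $(A,B)$ is a progression pair.
\end{Cor}

This proves the conjecture of \cite{JRW} apart from the cases $A=B$, $|A|\in\{3,4\}$. Those cases must be excluded, as the sets $\{0,1,3\}$ and $\{0,1,3,4\}$ in a large cyclic subgroup show.

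The proof of Theorem \ref{t1} uses the solvability of groups of odd order, which has no counterpart for infinite groups. Nevertheless, by a different argument we get the same classification in every group, as soon as one of the two sets is large.

\begin{Thm}\label{t2}
Let $G$ be an arbitrary group, and let $A\neq B$ be finite non-empty subsets of $G$ with $|A|+|B|\geq10^{33}$. If $(A,B)$ is not a progression pair, then
$$|A\dotplus B|\geq\min\{p(G)-\nu,|A|+|B|-2\},$$
where $\nu=4$ if $\min\{|A|,|B|\}\in\{3,4\}$, and $\nu=1$ otherwise.
\end{Thm}

Examples at the end of the paper show that neither $4$ nor $1$ can be lowered. The constant $10^{33}$ has not been optimized. We have not been able to remove the size assumption from Theorem \ref{t2}.

\section{Proof of Theorem \ref{t1}: Restricted sumsets in fields}

Let $F$ be a field of characteristic $q$, where we put $q=\infty$ in characteristic zero. For $\gamma\in F\setminus\{0\}$ and $X,Y\subseteq F$, define
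$$X\dotplus_\gamma Y=\{\gamma x+y:\,x\in X,\ y\in Y,\ x\neq y\}.$$
In this section, we solve the inverse problem for these sets. The inequality in the following lemma is a standard consequence of the polynomial method (cf.\ \cite{ANR,BW}); the point is the case of equality. The idea of recovering the symmetric functions of the sets one degree at a time is K\'arolyi's \cite{K2}, and it was also used recently in \cite{ZL}. We combine it with the interpolation form of the polynomial method (cf.\ \cite{KP}).

\begin{Lem}\label{field}
Suppose that $\gamma\neq0,-1$ generates $F$ over its prime field. Let $X,Y\subseteq F$ be non-empty, with $|X|=k$, $|Y|=l$ and $k+l-2\leq q$. Put
$$S=X\dotplus_\gamma Y,\qquad M=\{x\in X\cap Y:\,(\gamma+1)x\notin S\}.$$
Then $|S|\geq k+l-3$. If $|S|=k+l-3$ and $|M|<\max\{k,l\}$, then one of the following holds.

\smallskip\noindent{\rm(i)} We have $k,l\geq2$ and $k+l-2<q$, and we may write $X=\{x_0,\ldots,x_{k-1}\}$ and $Y=\{y_0,\ldots,y_{l-1}\}$ so that, for some $d\neq0$,
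$$x_0=y_0,\qquad x_{k-1}=y_{l-1},\qquad \gamma x_i+y_j=(\gamma+1)x_0+(i+j)d.$$

\smallskip\noindent{\rm(ii)} We have $\gamma\in\{-2,-1/2\}$, $\min\{k,l\}\in\{3,4\}$ and $7\leq q\leq k+l+1$.
\end{Lem}

\begin{proof}
Replacing $(X,Y,\gamma)$ by $(Y,X,1/\gamma)$ if necessary, assume that $k\leq l$. Since $|S|\geq l-1$, we may assume that $k\geq2$. Put
$$A=\gamma X,\quad B=Y,\quad K=k-1,\quad L=l-1,\quad n=K+L-1,\quad m=|M|,$$
and suppose that $|S|\leq n$. Note that $K,L\leq n<q$. The elements of $(A+B)\setminus S$ are the $m$ sums $\gamma y+y$ with $y\in M$. As $\gamma\neq-1$, each of them has exactly one representation in $A+B$.

Let $f(x)=\prod_{a\in A}(x-a)$, $g(y)=\prod_{b\in B}(y-b)$ and
$$P(z)=z^{n-|S|}\prod_{s\in S}(z-s)=\sum_{r=0}^ne_rz^{n-r}.$$
For a polynomial $R(x,y)$ over the algebraic closure $\bar F$, define
$$\Lambda(R)=\sum_{a\in A}\sum_{b\in B}\frac{R(a,b)P(a+b)}{f'(a)g'(b)}.$$
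Clearly $\Lambda$ vanishes on the multiples of $x-\gamma y$. Recall that $\sum_{a\in A}a^u/f'(a)=h_{u-K}(A)$ for $u\geq0$, where $h_j$ is the complete homogeneous symmetric polynomial of degree $j$, and $h_j=0$ for $j<0$. Hence for $R$ homogeneous of degree $i+1$,
\begin{equation}\label{lam}
\Lambda(R)=\sum_{r+u+v=i}e_rh_u(A)h_v(B)\,[x^{K+u}y^{L+v}]R(x,y)(x+y)^{n-r}.
\end{equation}
Here $0\leq r\leq n$ and $u,v\geq0$. For $0\leq s,t<q$ with $s+t\geq1$, we have
\begin{equation}\label{coef}
[x^sy^t](x-\gamma y)(x+y)^{s+t-1}=\frac{(s+t-1)!}{s!\,t!}(s-\gamma t).
\end{equation}
So the choice $R=x-\gamma y$ gives
$$K=\gamma L.$$
If $|S|<n$, then $K\geq2$, because $|S|\geq L$. The same argument then applies after deleting a point of $X$, and gives $K-1=\gamma L$, which is absurd. Thus $|S|=n$, and the inequality is proved. Moreover $\gamma=K/L$, so $F$ is a prime field, and $K+L<q$ since $\gamma\neq-1$.

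Below we assume that $m<l$.

\medskip\noindent(1) Suppose that $m\leq2$.\medskip

By (\ref{cd}), $n+m=|A+B|\geq n+2$. So $m=2$ and $|A+B|=k+l-1$. Let $c_1,c_2$ be the elements of $(A+B)\setminus S$. We claim that $A$ and $B$ are arithmetic progressions with the same difference. This is classical for $F=\Q$, and it is Vosper's theorem if $k+l-1\leq q-2$ (cf.\ \cite{N}).

If $k+l=q$, choose $e\notin A+B$. Then $B=F\setminus(e-A)$, so $|(c_1-A)\setminus(e-A)|=1$. Hence $A$ is a progression with difference $c_1-e$, and so is $B$. If $k+l=q+1$, then $F\setminus B$ has $k-1$ elements and lies in both $c_1-A$ and $c_2-A$. These two sets are different, so $F\setminus B$ is their intersection. Hence $A$, $F\setminus B$ and $B$ are progressions with difference $c_1-c_2$.

This proves the claim. Since $K+L<q$, only the two extreme sums of $A+B$ are uniquely represented. They must be $c_1$ and $c_2$, and (i) follows.

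\medskip\noindent(2) Suppose that $m\geq3$.\medskip

Now $m\leq\min\{K+1,L\}$, so $K\geq2$, $L\geq3$ and $q\geq7$. For $b,d\in\bar F$, consider the multisets
$$A^*=(\gamma b+jd)_{0\leq j\leq K},\qquad B^*=(b+jd)_{0\leq j\leq L}$$
and the polynomial
$$P^*(z)=\prod_{j=1}^n\big(z-(\gamma+1)b-jd\big)=\sum_{r=0}^ne_r^*z^{n-r}.$$
Define the linear functional $\Lambda^*$ by (\ref{lam}), with $A^*,B^*,e_r^*$ in place of $A,B,e_r$. If $d\neq0$, then $\Lambda^*$ is a combination of the evaluations at $(\gamma b,b)$ and $(\gamma(b+Ld),b+Ld)$. So $\Lambda^*$ vanishes on the multiples of $x-\gamma y$ and on the multiples of
$$w(y)=(y-b)(y-b-Ld).$$
These are polynomial identities in $d$, so they hold for $d=0$ too.

The sum of the squared deviations of $A^*$ from its mean is $d^2k(k^2-1)/12$, and $k+1<q$. We may therefore choose first $d$ and then $b$ so that $A^*$ and $A$ have the same first two power sums. Put
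$$\xi_i=h_i(A)-h_i(A^*),\qquad \eta_i=h_i(B)-h_i(B^*),\qquad \zeta_i=e_i-e_i^*.$$
By our choice, $\xi_1=\xi_2=0$.

Since $m\geq3$, there is $y_1\in M$ with $w(y_1)\neq0$. The polynomial
$$R=w(y)\prod_{y'\in M\setminus\{y_1\}}(y-y')$$
has degree $m+1$. We have $\Lambda^*(R)=0$, whereas the sum defining $\Lambda(R)$ has exactly one non-zero term. In view of (\ref{lam}), there is a least $i$ with $(\xi_i,\eta_i,\zeta_i)\neq(0,0,0)$, and $1\leq i\leq m$.

Let $\alpha+\beta=i$, where $0\leq\alpha\leq K$ and $0\leq\beta\leq L$. Apply $\Lambda-\Lambda^*$ to $(x-\gamma y)x^\alpha y^\beta$. By the minimality of $i$, only three terms of (\ref{lam}) survive. Using (\ref{coef}) and multiplying by $(K-\alpha)!(L-\beta)!$, we get
\begin{equation}\label{lin}
(1+\gamma)n!\bigg(\xi_i\beta\frac{(K-\alpha)!}{(K+\beta)!}-\eta_i\alpha\frac{(L-\beta)!}{(L+\alpha)!}\bigg)+\zeta_i(n-i)!\,(\gamma\beta-\alpha)=0.
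\end{equation}
All factorials here are non-zero in $F$. Taking $\alpha=0$, we see that $\xi_i=0$ if and only if $\zeta_i=0$. If both vanished, then $\alpha=1$ would give $\eta_i=0$. Hence $\xi_i\zeta_i\neq0$, and in particular $i\geq3$.

After division by $\zeta_i(n-i)!$, equation (\ref{lin}) takes the form
$$\gamma\beta(U_\alpha-1)=\alpha(V_\alpha-1),$$
where $U_\alpha$ and $V_\alpha$ are constant multiples of $(K-\alpha)!/(K+i-\alpha)!$ and $(L-i+\alpha)!/(L+\alpha)!$ respectively. The case $\alpha=0$ gives $U_0=1$, so that
$$U_1-1=\frac iK,\qquad U_2-1=\frac{i(2K+i-1)}{K(K-1)}.$$
The case $\alpha=1$ gives $V_1=1+i(i-1)/L$, so that
$$V_2-1=\frac{L-i+2}{L+2}V_1-1=\frac{i(i-2)(L-i+1)}{L(L+2)}.$$
Therefore the case $\alpha=2$ says that
$$0=(2K+i-1)(L+2)-2(K-1)(L-i+1)=(i+1)(2K+L).$$
Since $i+1\leq L+1<q$, we obtain $2K+L=0$ in $F$.

If $i\leq K$, we may also use $\beta=0,1,2$ in (\ref{lin}). The same computation with the roles of $A$ and $B$ exchanged gives $K+2L=0$. Then $3(K+L)=0$ in $F$, which is impossible. Hence $i=m=k$. Also $q=2K+L$, because $2K+L<2q$, and $\gamma=-1/2$.

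Now $M=X$, so for each $a\in A$ we have $-2a\in B$, and $-a=a+(-2a)$ is the only representation of $-a$ in $A+B$. It follows that $-(a+a')\notin B$ for distinct $a,a'\in A$. Thus $A$ contains no three-term progression, and
$$|A\dotplus A|\leq q-l=2k-3<q.$$
By \cite{DH}, $|A\dotplus A|=2k-3$. K\'arolyi's inverse theorem \cite{K2}, quoted in the introduction, now shows that $k\leq4$. So $q=2k+l-3\leq k+l+1$, and (ii) holds.
\end{proof}

\section{Proof of Theorem \ref{t1}: From fields to groups}

In this section $p=p(G)$. For $A,B\subseteq G$, let $H(A,B)$ be the subgroup generated by $A^{-1}A\cup BB^{-1}$. We treat two situations at once, the second being needed for Theorem \ref{t2}:

\smallskip\noindent(a) $G$ is finite of odd order;

\smallskip\noindent(b) $H(A,B)$ is cyclic.\smallskip

A \emph{height} on $(A,B)$ consists of a field $F$ of characteristic $q\geq p$, an element $\gamma\neq0$ generating $F$ over its prime field, and a non-constant map $\pi:A\cup B\to F$ such that $\gamma\pi(a)+\pi(b)$ depends only on the product $ab$, for $a\in A$ and $b\in B$. We call this value the height of $ab$. In case (a), the following construction is essentially that of \cite[Theorem 3.2]{BW}.

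\begin{Lem}\label{height}
Suppose that $A\cap B\neq\emptyset$, $|A\cup B|\geq2$, and {\rm(a)} or {\rm(b)} holds. Then $(A,B)$ has a height. In case {\rm(a)}, we may require that $\gamma\neq-1$, and that $q\geq2p+1$ if $\gamma\in\F_q\setminus\{1\}$.
\end{Lem}

\begin{proof}
Fix $a\in A\cap B$.

(a) Let $N$ be generated by the conjugates of $a^{-1}(A\cup B)$ under the powers of $a$. It is non-trivial, and solvable by the Feit-Thompson theorem \cite{FT}. So $N/[N,N]N^q$ is non-trivial for some prime $q\geq p$. This group is a module over $\F_q[T]$, where $T$ acts by $x\mapsto a^{-1}xa$. Passing to a simple quotient, we get a field $F=\F_q(\gamma)$ and a surjective homomorphism $\chi:N\to(F,+)$ with $\chi(a^{-1}xa)=\gamma\chi(x)$. Put $\pi(ax)=\chi(x)$. Since $\pi(a)=0$ and $\chi\neq0$, the map $\pi$ is not constant on $A\cup B$. It is a height because $(ax)(ay)=a^2(a^{-1}xa)y$.

The order of $\gamma$ divides that of $a$. Hence it is odd, and it is at least $p$ unless $\gamma=1$. So $\gamma\neq-1$, and $q-1\geq2p$ if $\gamma\in\F_q\setminus\{1\}$.

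(b) Write $A=aS$ and $B=Ta$. Then $S\cup T$ generates the non-trivial cyclic group $H=H(A,B)$. The map $\varphi(x)=axa^{-1}$ embeds $H_0=\langle a^{-1}(A\cap B)\rangle\leq H$ in $H$. If $H$ is infinite, let $F=\Q$ and let $\chi:H\to\Z$ be an isomorphism. If $H$ is finite, let $\chi$ be a homomorphism of $H$ onto $F=\F_q$ for a prime $q$ dividing $|H|$; here $\varphi$ is an automorphism of $H_0$, so it is a power map whose exponent can be chosen prime to $|H|$. In both cases there is $\gamma\in F\setminus\{0\}$ with $\chi(\varphi(x))=\gamma^{-1}\chi(x)$ on $H_0$. Put
$$\pi(as)=\gamma^{-1}\chi(s)\quad(s\in S),\qquad \pi(ta)=\chi(t)\quad(t\in T).$$
The two definitions agree on $A\cap B$. The map $\pi$ is not constant, since $\pi(a)=0$ and $\chi\neq0$. Finally $\gamma\pi(as)+\pi(ta)=\chi(st)$ depends only on $asta$.
\end{proof}

\begin{Thm}\label{t3}
Let $|A|=k$ and $|B|=l$ with $k+l-2\leq p$, and suppose that {\rm(a)} or {\rm(b)} holds. Then
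$$|A\dotplus B|\geq k+l-3.$$
In case {\rm(b)}, assume further that
\begin{equation}\label{extra}
k+l-2<p,\qquad\text{and}\qquad k+l+1<p\ \text{ if }\min\{k,l\}\in\{3,4\}.
\end{equation}
Then, in either case, equality implies that $A=B$ or $(A,B)$ is a progression pair.
\end{Thm}

\begin{proof}
We use induction on $k+l$. Let $C=A\dotplus B$. If $\min\{k,l\}=1$ or $A\cap B=\emptyset$, then $|C|\geq k+l-2$, trivially or by (\ref{cd}). Otherwise take a height from Lemma \ref{height}, and put
$$X=\pi(A),\qquad Y=\pi(B),\qquad r=|X|,\qquad s=|Y|,\qquad S=X\dotplus_\gamma Y.$$
Every element of $S$ is the height of an element of $C$. Let $A_x$ and $B_y$ be the fibres of $\pi$ in $A$ and $B$, and let $\kappa=\max|A_x|$ and $\lambda=\max|B_y|$.

We may replace $(A,B)$ by $(B^{-1},A^{-1})$, with the map $u\mapsto\pi(u^{-1})$ and with $1/\gamma$ in place of $\gamma$. This preserves both the hypotheses and the conclusions. So assume that $r\leq s$, and that $\kappa\geq\lambda$ if $r=s$. Since $X\cap Y\neq\emptyset$ and $\pi$ is not constant, $s\geq2$.

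The elements of $C_{x,y}=A_x\dotplus B_y$ have height $\gamma x+y$. By (\ref{cd}) and the induction hypothesis,
$$|C_{x,y}|\geq|A_x|+|B_y|-1\quad(x\neq y),\qquad |C_{x,x}|\geq|A_x|+|B_x|-3.$$
Also $|C_{x,y}|\geq|A_x|-1$, and equality here requires $x=y$ and $B_x\subseteq A_x$.

We shall apply Lemma \ref{field} to $X,Y$ only when $r=k$. Then its alternative (ii) gives $\min\{k,l\}\in\{3,4\}$, $\gamma\in\F_q\setminus\{1\}$ and $p\leq q\leq k+l+1\leq p+3$. This is impossible in case (a) by Lemma \ref{height}, and it is impossible under (\ref{extra}). So alternative (ii) may be ignored when we discuss equality.

\medskip\noindent(1) $\kappa\geq2$.\medskip

Here we follow the counting of \cite[Section 2]{DP}. Choose $x_0$ with $|A_{x_0}|=\kappa$. Since $r+s-1\leq q$, (\ref{cd}) shows that
$$|(\gamma J+Y)\setminus(\gamma x_0+Y)|\geq|J|\qquad\text{for all }J\subseteq X\setminus\{x_0\}.$$
By Hall's marriage theorem, there are $y(x)\in Y$ for $x\neq x_0$ such that the elements $\gamma x+y(x)$ are distinct and lie outside $\gamma x_0+Y$. Hence
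\begin{align*}
|C|&\geq\sum_{y\in Y}|C_{x_0,y}|+\sum_{x\neq x_0}|C_{x,y(x)}|\geq\sum_{y\in Y}(\kappa+|B_y|-1)-2+\sum_{x\neq x_0}(|A_x|-1)\\
&=k+l-3+(s-1)(\kappa-1)-(r-1)\geq k+l-3.
\end{align*}
Suppose that equality holds throughout. Then $r=s$ and $\kappa=2$. For $x\neq x_0$ we have $y(x)=x$ and $B_x\subseteq A_x$. Moreover $x_0\in Y$ and $|C_{x_0,x_0}|=|B_{x_0}|-1$. As $|C_{x_0,x_0}|\geq1$ and $\lambda\leq2$, we get $|B_{x_0}|=2$ and $B_{x_0}\subseteq A_{x_0}$. Thus $B\subseteq A$. Since now $r=s$ and $\lambda=\kappa$, the same argument applies to $(B^{-1},A^{-1})$, and so $A=B$.

\medskip\noindent(2) $\kappa=1$ and $\lambda\geq2$.\medskip

Now $r=k<s$. For any $x\in X$, we have $|C_{x,y}|=|B_y|$ if $y\neq x$, and $|C_{x,x}|\geq|B_x|-1$ if $x\in Y$. Counting these sets, together with one element of $C$ at each remaining height in $S$, we get
$$|C|\geq|S|+l-s-\varepsilon,$$
where $\varepsilon=1$ if $(\gamma+1)x\in S$, and $\varepsilon=0$ otherwise. Note that $|\gamma X+Y|\geq r+s-1$. So $|C|\geq k+l-2$ if $S=\gamma X+Y$.

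Otherwise, choose $x$ with $\varepsilon=0$. Then $|C|\geq k+l-2$ provided that $|S|\geq r+s-2$. This is the case if $\gamma=-1$, since then $S$ omits only $0$ from $\gamma X+Y$. By Lemma \ref{field}, the only remaining possibility is $\gamma\neq-1$ and $|S|=r+s-3$, and then $|C|\geq k+l-3$.

It remains to exclude equality. Since $|M|\leq r<s$, we may assume that $X,Y$ are as in Lemma \ref{field}(i). Choose $j$ with $|B_{y_j}|\geq2$. The sets $C_{x,y}$ indexed by
$$(x_0,y_0),\ldots,(x_0,y_j),(x_1,y_j),\ldots,(x_{r-1},y_j),\ldots,(x_{r-1},y_{s-1})$$
have different heights, and at most $r$ of these pairs have $x=y$. Hence
$$|C|\geq l+(r-1)|B_{y_j}|-r\geq k+l-2.$$

\medskip\noindent(3) $\kappa=\lambda=1$.\medskip

Now $r=k\leq s=l$ and $|C|\geq|S|$. If $\gamma=-1$, we are in case (b), and $|S|\geq\min\{q,k+l-1\}-1$. This is at least $k+l-3$, and at least $k+l-2$ under (\ref{extra}). If $\gamma\neq-1$, then $|S|\geq k+l-3$ by Lemma \ref{field}.

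Suppose that $\gamma\neq-1$, $|C|=k+l-3$ and $A\neq B$. Then the height maps $C$ bijectively onto $S$. In particular $A_x=B_x$ for every $x\in M$, so $|M|\leq|A\cap B|<l$. Thus $X,Y$ are as in Lemma \ref{field}(i). Let $a_i\in A$ and $b_j\in B$ lie over $x_i$ and $y_j$. Since $x_0,x_{k-1}\in M$, we have $a_0=b_0$ and $a_{k-1}=b_{l-1}$.

Consider the bipartite graph with vertices $u_0,\ldots,u_{k-2}$ and $v_0,\ldots,v_{l-2}$, in which $u_i$ is joined to $v_j$ if $a_i\neq b_{j+1}$ and $a_{i+1}\neq b_j$. For such an edge, $a_ib_{j+1}$ and $a_{i+1}b_j$ are elements of $C$ of the same height. So they coincide, that is,
\begin{equation}\label{ratio}
a_i^{-1}a_{i+1}=b_{j+1}b_j^{-1}.
\end{equation}
Let $t=|A\cap B|-2$, so that $t\leq k-2$ and $t\leq l-3$. The two common endpoints remove no edge from the complete bipartite graph. Each of the other $t$ coincidences $a_i=b_j$ removes the two disjoint edges $u_iv_{j-1}$ and $u_{i-1}v_j$. Hence every vertex misses at most $t$ edges, and $u_0$ misses at most one. Since $t<k-1$, every $v_j$ has a neighbour. Since $t+1<l-1$, every $u_i$ shares a neighbour with $u_0$. Thus the graph is connected. By (\ref{ratio}), all the elements $a_i^{-1}a_{i+1}$ and $b_{j+1}b_j^{-1}$ are equal, and $(A,B)$ is a progression pair.
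\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $|A|=k$ and $|B|=l$, and suppose that $|A\dotplus B|<\min\{p,k+l-2\}$. Then $k,l\geq2$, and $|A\dotplus B|=k+l-3<p$ by (\ref{bw}). If $p=2$, then $k=l=2$, and an element of $A\setminus B$ already gives two products, a contradiction. So $|G|$ is odd, and $(A,B)$ is a progression pair by Theorem \ref{t3}.

Conversely, a progression pair with $k+l-2\leq p$ has $|A\dotplus B|=k+l-3$ by (\ref{pp}). If $k=l$, then $a$ commutes with $d^{k-1}$. As $k-1<p$ is prime to $|G|$, it also commutes with $d$, and $A=B$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Let $G$ be an arbitrary group and $p=p(G)$. In view of Theorem \ref{t3}, our task is to prove the following.

\begin{Thm}\label{t4}
Let $|A|=k$ and $|B|=l$, where $\max\{k,l\}\geq2\cdot10^{32}$ and $k+l-2\leq p$. If $|A\dotplus B|\leq k+l-3$, then $H(A,B)$ is cyclic.
\end{Thm}

Until this is proved, we assume that $A,B$ satisfy its hypotheses and that $H=H(A,B)$ is not cyclic. Let $C=A\dotplus B$. By symmetry we may take $k\leq l$. Since $|C|\geq l-1$, we have $2\leq k\leq l\leq p$.

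For $g\in G$ and $s\geq0$, define
$$\|g\|=|gB\setminus B|,\qquad W_s=\{g\in G:\,\|g\|\leq s\}.$$
Then $\|g^{-1}\|=\|g\|$ and $\|gh\|\leq\|g\|+\|h\|$. From $\sum_g|gB\cap B|=l^2$ we get
\begin{equation}\label{ball}
|W_s|\leq\frac{l^2}{l-s}\qquad(s<l).
\end{equation}
For $a,a'\in A$, we have $|aB\cap a'B|\geq2(l-1)-|C|\geq l-k+1$. Hence
\begin{equation}\label{AW}
A^{-1}A\subseteq W_{k-1}\subseteq BB^{-1},
\end{equation}
and $H=\langle BB^{-1}\rangle$.

\begin{Lem}\label{coset}
If $1\leq|X|\leq k$ and $\langle X^{-1}X\rangle$ is cyclic, then $|XB|\geq l+2|X|-2$. Moreover, $\langle A^{-1}A\rangle$ is not cyclic.
\end{Lem}

\begin{proof}
Since $H$ is not cyclic, $B$ meets at least two right cosets of $\langle X^{-1}X\rangle$. Let $B_1$ be its part in one of them, and let $B_2=B\setminus B_1$. Then $XB_1$ and $XB_2$ are disjoint, and $|XB_i|\geq|X|+|B_i|-1$ by (\ref{cd}). This gives the first assertion. If it applied to $X=A$, we would have $|C|\geq|AB|-k\geq k+l-2$.
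\end{proof}

\begin{Lem}\label{growth}
{\rm(i)} If $1\leq s\leq l/2$, then $|W_s|\leq24s$.

\noindent{\rm(ii)} If $s$ is a positive integer with $32s^2\leq l$, then $\langle W_s\rangle$ is cyclic.
\end{Lem}

\begin{proof}
We may assume that $W_s\neq\{1\}$.

(i) First we show that $W_{l/4}$ contains no non-trivial subgroup $D$. Otherwise $p\leq|D|\leq4l/3<p^2$ by (\ref{ball}), so $D$ has prime order. Let $B_1,B_2,\ldots$ be the parts of $B$ in the right cosets of $D$, with $B_1$ the largest. Then
$$l|B_1|\geq\sum_i|B_i|^2=\sum_{g\in D}|gB\cap B|\geq\frac{3lp}4.$$
By Lemma \ref{coset}, there are $a,a'\in A$ with $aD\neq a'D$. The sets $aB_1$ and $a'B_1$ are disjoint, so $|C|\geq3p/2-2\geq p$, a contradiction.

Consequently, some element of $\langle W_s\rangle$ has word length greater than $l/(4s)$ with respect to $W_s$. For each integer $i$ with $0\leq3i\leq l/(4s)$, choose $g_i$ of word length $3i$. The sets $g_iW_s$ are pairwise disjoint, and there are more than $l/(12s)$ of them. If $s\leq l/4$, they lie in $W_{l/2}$, which has at most $2l$ elements. Hence $|W_s|\leq24s$. If $s>l/4$, then $|W_s|\leq2l<8s$.

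(ii) Choose $x\in W_s\setminus\{1\}$ and let $D=\langle x\rangle$. The powers $x^i$ with $0\leq i\leq l/(4s)$ are distinct and lie in $W_{l/4}$. So each left coset of $D$ meeting $W_{l/4}$ contains more than $l/(4s)$ elements of $W_{l/2}$, and there are fewer than $8s$ such cosets. On the other hand, the number of left cosets met by $(W_s)^j$ increases strictly with $j$ until they exhaust $\langle W_s\rangle$. Since $(W_s)^{8s}\subseteq W_{l/4}$, we get
$$[\langle W_s\rangle:D]<8s<p.$$
If $D$ is finite, this index has no prime factor below $p$, so it is $1$. If $D$ is infinite, every finite subgroup of $\langle W_s\rangle$ meets $D$ trivially, so it has order less than $p$ and is trivial. It is well known that a torsion-free group with a cyclic subgroup of finite index is cyclic.
\end{proof}

Put
$$c=2\cdot10^6,\qquad t=5c^2+2.$$
Then $l\geq32(96t)^2$. By (\ref{AW}) and Lemma \ref{coset}, $\langle W_k\rangle$ is not cyclic. So $32k^2>l$ by Lemma \ref{growth}(ii), and therefore
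\begin{equation}\label{kbig}
k>96t.
\end{equation}

\begin{Lem}\label{diff}
We have $|A^{-1}A|\leq ck$.
\end{Lem}

\begin{proof}
If $k\leq l/2$, this follows from (\ref{AW}) and Lemma \ref{growth}(i). Suppose that $k>l/2$, and let $\eta=1/300$. Call $a,a'\in A$ \emph{close} if $|aB\cap a'B|\geq\eta l$.

Fix $a\in A$ and let $U=C\setminus aB$, so that $|U|\leq k-2\leq l-2$. If $a'$ is not close to $a$, then $|a'B\cap U|\geq l-1-\eta l$. For two such elements $a',a''$, it follows that $|a'B\cap a''B|\geq l-2\eta l$. Hence the number of elements not close to $a$ is at most
$$|W_{2\eta l}|\leq48\eta l<k/3.$$
Thus for any $a_1,a_2\in A$, at least $k/3$ elements $a\in A$ are close to both. Each gives a factorization $a_1^{-1}a_2=(a_1^{-1}a)(a^{-1}a_2)$ with both factors in $W_{(1-\eta)l}$. By (\ref{ball}), this set has at most $600k$ elements. So $|A^{-1}A|\cdot k/3\leq(600k)^2$.
\end{proof}

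The next lemma is the main step. It passes from the restricted sumset to an unrestricted product at a bounded cost.

\begin{Lem}\label{level}
There is a set $X\subseteq G$ with $t\leq|X|\leq ck$ and $|XB|\leq|X|+l-1+4c^2$.
\end{Lem}

\begin{proof}
For $1\leq j\leq k$, let
$$X_j=\{g\in G:\,|Ag\cap A|\geq j\},\qquad Z_j=\{z\in G:\,|Az\cap C|\geq j\}.$$
Then $1\in X_j\subseteq X_1=A^{-1}A$, $\sum_j|X_j|=k^2$ and $\sum_j|Z_j|=k|C|$. For $b\in B$, at most one element of $(Ag\cap A)b$ lies outside $C$. Hence
$$X_jB\subseteq Z_{j-1}\qquad(2\leq j\leq k).$$
Also $B\setminus A\subseteq Z_k$. Writing $\delta_j=|X_jB|-|X_j|-l+1$, we obtain
$$\sum_{j=2}^k\delta_j\leq k|C|-(l-k)-(k^2-|X_1|)-(k-1)(l-1)\leq|X_1|-k-1\leq ck.$$
If $|X_j|<t$, then $\delta_j\geq0$ by (\ref{cd}) and (\ref{kbig}). Let $J$ be the number of indices $j\geq2$ with $|X_j|\geq t$. Then $k^2\leq(J+1)ck+kt$, so $J\geq k/(4c)$ by (\ref{kbig}). One of these $J$ indices must have $\delta_j\leq4c^2$.
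\end{proof}

Finally we shrink $X$ by Hamidoune's method of atoms \cite{H1}, with a weight as in \cite{H2}. B\"or\"oczky, P\'alfy and Serra \cite{BPS} used atoms in a similar way for unrestricted products in torsion-free groups.

\begin{proof}[Proof of Theorem \ref{t4}]
For finite $X\subseteq G$, let
$$\Phi(X)=|XB|-|X|+|X|/l.$$
The values of $\Phi$ are non-negative multiples of $1/l$. It is invariant under left translation, and
$$\Phi(X\cap X')+\Phi(X\cup X')\leq\Phi(X)+\Phi(X').$$
Among the sets with at least $t$ elements, choose $X$ with $\Phi(X)$ minimal, and subject to this with $n=|X|$ minimal. By Lemma \ref{level} and (\ref{kbig}),
\begin{equation}\label{phi}
\Phi(X)\leq l-1+4c^2+c\leq l+t-3<p.
\end{equation}

We claim that $|X\cap gX|<t$ for all $g\neq1$. Otherwise $X\cap gX$ also minimizes $\Phi$, and so $gX=X$. Then $g$ has finite order, which is at least $p$ and divides both $|X|$ and $|XB|$. By (\ref{phi}), $|XB|=|X|$, so $X$ is a union of left cosets of $\langle BB^{-1}\rangle=H$. As $H$ is finite and not cyclic, $n\geq p^2$. But then $\Phi(X)\geq p^2/l\geq p$, contrary to (\ref{phi}).

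The equations $x_1^{-1}x_2=x_3^{-1}x_4$ and $x_3x_1^{-1}=x_4x_2^{-1}$ are equivalent, so the claim gives
$$\sum_g|X\cap Xg|^2=\sum_g|X\cap gX|^2\leq tn^2.$$
By the Cauchy-Schwarz inequality, $|X^{-1}X|\geq n^2/t$. By the same inequality, the number of solutions of $xb=x'b'$ with $x,x'\in X$ and $b,b'\in B$ is
$$\sum_g|X\cap Xg|\,|B\cap gB|\leq\sqrt{tn^2l^3},$$
and hence $|XB|\geq n\sqrt{l/t}\geq10n$. On the other hand, $|XB|\leq l+2n$ by (\ref{phi}). Therefore $n\leq l/8$ and $X^{-1}X\subseteq W_{2n}$. Lemma \ref{growth}(i) now gives $n^2/t\leq48n$, that is, $n\leq48t$.

So $X^{-1}X\subseteq W_{96t}$, and $\langle X^{-1}X\rangle$ is cyclic by Lemma \ref{growth}(ii). Since $n\leq k$, Lemma \ref{coset} yields
$$\Phi(X)>l+n-2\geq l+t-2,$$
which contradicts (\ref{phi}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $|A|=k$ and $|B|=l$, and suppose that
$$|A\dotplus B|<\min\{p-\nu,k+l-2\}.$$
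Since $|A\dotplus B|\geq\max\{k,l\}-1$, we have $p\geq5\cdot10^{32}$. If $k+l-2\geq p$, choose non-empty $A'\subseteq A$ and $B'\subseteq B$ with $|A'|+|B'|=p+2$. Then
$$|A'\dotplus B'|\leq p-2=|A'|+|B'|-4.$$
So $H(A',B')$ is cyclic by Theorem \ref{t4}, and this contradicts the inequality of Theorem \ref{t3}.

Hence $k+l-2<p$. By Theorems \ref{t4} and \ref{t3}, $H(A,B)$ is cyclic and $|A\dotplus B|=k+l-3$. Thus $k+l-3<p-\nu$, which implies (\ref{extra}). As $A\neq B$, Theorem \ref{t3} shows that $(A,B)$ is a progression pair.
\end{proof}

It remains to give the examples mentioned after Theorem \ref{t2}. For a large prime $p$ and $\gamma\in\Z_p\setminus\{0\}$, the infinite group
$$G=\langle a,d\mid d^p=1,\ a^{-1}da=d^\gamma\rangle$$
has $p(G)=p$. For $X,Y\subseteq\Z_p$, the sets $A=\{ad^x:\,x\in X\}$ and $B=\{ad^y:\,y\in Y\}$ satisfy $|A\dotplus B|=|X\dotplus_\gamma Y|$.

First take $\gamma=-1$, $X=\Z_p$ and $|Y|=5$. Then $|A\dotplus B|=p-1$, and $(A,B)$ is not a progression pair by (\ref{pp}). So $\nu=1$ cannot be replaced by $0$.

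Next take $\gamma=-1/2$, $X=\{0,1,3,4\}$ and $Y=\Z_p\setminus\frac12(X\dotplus X)$. Then $|Y|=p-5$ and $X\subseteq Y$. If $y-x/2=x'/2$ with $x,x'\in X$ and $y\in Y$, then $x=x'=y$. So the four elements of $\frac12X$ lie in $\gamma X+Y$ but not in $X\dotplus_\gamma Y$, and
$$|A\dotplus B|\leq p-4<p-3=|A|+|B|-2.$$
This is not a progression pair, because for such a pair $AB\setminus(A\dotplus B)$ has at most two elements. So $\nu=4$ cannot be replaced by $3$.

\end{document}
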